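\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{notation}[theo]{Notation}
\newtheorem{remark}[theo]{Remark}
\newtheorem{ex}[theo]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}

\title[About the theorems of Hickel and Matusinski]{About the theorems of Hickel and Matusinski on algebraic series in several variables.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hickel and Matusinski proved that finitely many universal formulas recover a vanishing polynomial of a multivariate algebraic series from its first coefficients. They also expressed all the later coefficients in closed form. We give short proofs of both results, with the same or better bounds. The first rests on one bordered determinant, the second on one Taylor expansion and the logarithm of one factorization. We also obtain a simpler closed form, in which each monomial has an explicit ratio of factorials as its coefficient.
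\end{abstract}

\maketitle

\section{Introduction.}

Let $K$ be a field and $x=(x_1,\ldots,x_r)$, $r\geq2$. Consider a series $y_0=\sum c_nx^n\in K[[x]]$ which is a root of a nonzero polynomial $P(x,y)=\sum a_{i,j}x^iy^j$, of total degree at most $d_x$ in $x$ and of degree at most $d_y$ in $y$. In \cite{HM19}, M.~Hickel and M.~Matusinski extend their one-variable work \cite{HM15} and show how to compute the $a_{i,j}$ from the $c_n$, and the $c_n$ from the $a_{i,j}$. Their motivation comes from Puiseux series. A monomial change of variables turns these into power series, at the cost of restricting the support of $P$ \cite[Section 2]{HM19}. Their theorems are therefore stated for power series, and so are ours.

The main result of \cite{HM19} has two halves, and we give a simpler proof of each.

\smallskip
\noindent$\bullet$ \textbf{From the series to a polynomial.} For a prescribed support, one of finitely many universal formulas in the $c_n$, $|n|\leq 2d_xd_y$, gives a vanishing polynomial of $y_0$ \cite[Theorem 3.5]{HM19}. This is Theorem \ref{theo:rec} below. As in the original, the ingredients are a resultant and Wilczynski's matrix \cite{Wil19}. We write the polynomial as a bordered determinant, in the manner of Jacobi's formula for Pad\'e approximants, and check directly that it vanishes at $y_0$. This removes the reduced matrix, the minimal supports, the case distinction, the depth lemma \cite[Lemma 3.7]{HM19} and the use of dimension theory.

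\smallskip
\noindent$\bullet$ \textbf{From a polynomial to the series.} In characteristic zero, the tail of a simple root satisfies a Henselian equation with Laurent polynomial coefficients \cite[Theorem 5.5]{HM19}. A formula of Flajolet--Soria type solves such equations \cite[Theorem 4.5]{HM19}, and a closed form for the $c_n$ follows \cite[Corollary 5.7]{HM19}. The later paper \cite{HM23} follows the same plan. We prove these statements as Theorem \ref{theo:tail}, Theorem \ref{theo:FS} and Corollary \ref{coro:closed}(i). Expanding $P$ at the root itself, instead of at its successive truncations, removes the Newton--Puiseux induction. A single factorization replaces the transfinite Hensel lemma and the appeal to Lagrange inversion. The bound on the length of the formula becomes a telescoping sum, and the closed form becomes one application of the multinomial theorem.

\smallskip
The method also gives a simpler closed form, Corollary \ref{coro:closed}(ii), which we have not seen elsewhere.

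The devices themselves are classical. Taking the logarithm of a factorization goes back to Lagrange; its formal version is due to Gessel (see \cite{Ges80} and \cite[Section 4]{Ges16}). Furstenberg \cite[Proposition 2]{Fur67} uses the logarithmic derivative of the same factorization, and Hu \cite{Hu15,Hu16} deduces the Flajolet--Soria formula \cite{FS97} from it. Hu's proof is the closest to our Section \ref{sec:FS}. Like Sokal's multivariate formula \cite{Sok11}, it does not allow negative exponents. The residue formula of \cite[Lemma 2.6]{ABC26} applies to any simple root, but it involves the whole root and not just a truncation. Cutting a root beyond the order of $\partial_yP(x,y_0)$, and giving weights to the variables, are familiar from proofs of Eisenstein's theorem; see \cite{Ron24}.

No result of these papers is used in our proofs. We rely only on standard facts about determinants, resultants and formal series, and on Dickson's lemma.

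\section{Preliminaries}

For $n\in\Z^r$, put $|n|=n_1+\cdots+n_r$. We use the \textbf{graded lexicographic order}: $n\succ0$ if the first nonzero entry of $(|n|,n_1,\ldots,n_{r-1})$ is positive, and $n\succ n'$ if $n-n'\succ0$. Each $k\in\N^r$ has finitely many predecessors in $\N^r$, and an immediate successor $k^+$.

Let $\mathcal H$ be Hahn's field of series $\sum_{n\in\Z^r}f_nx^n$, $f_n\in K$, whose support is well-ordered for $\prec$. It contains $K[[x]]$ and $K[x^{\pm1}]$. Its valuation $w(f)$ is the least exponent of $f$, with $w(0)=\infty$. For a polynomial over $\mathcal H$, $w$ is the least valuation of a coefficient. A nonzero $f\in K[[x]]$ has order $\ord f=|w(f)|$. Square brackets denote extraction of a coefficient.

\begin{notation}
For a family $M=(M_{i,j})$ of natural numbers indexed by a finite subset of $\Z^r\times\N$, and scalars $a=(a_{i,j})$, we write
\begin{gather*}
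M!=\prod M_{i,j}!,\qquad a^M=\prod a_{i,j}^{M_{i,j}},\\
|M|=\sum M_{i,j},\qquad \|M\|=\sum jM_{i,j},\qquad G(M)=\sum M_{i,j}\,i .
\end{gather*}
For a family $T=(T_i)$ indexed by a finite subset of $\N^r$, we define $T!$, $c^T$, $|T|$ and $G(T)$ likewise.
\end{notation}

We need two lemmas. The first is an estimate of Liouville type; compare \cite[Lemma 3.6]{HM19}.

\begin{lemma}\label{lem:order}
Let $P,H\in K[x,y]\setminus\{0\}$ have degree at most $d_x$ in $x$, and degrees $d,d'$ in $y$. Let $y_0\in K[[x]]$ satisfy $P(x,y_0)=0$ and $f:=H(x,y_0)\neq0$. Then $\ord f\leq d_x(d+d')$.
\end{lemma}

\begin{proof}
Write $P=a(x)\prod_{h=1}^d(y-\eta_h)$ over an algebraic closure of the fraction field of $K[[x]]$, with $\eta_1=y_0$. The polynomial
$$R(x,X):=\Res_y(P,X-H)=a(x)^{d'}\prod_{h=1}^d\bigl(X-H(x,\eta_h)\bigr)$$
is nonzero and vanishes at $X=f$. Being a Sylvester determinant of size $d+d'$, it lies in $K[x,X]$ and has degree at most $d_x(d+d')$ in $x$. Divide it by the largest possible power of $X$. The quotient still vanishes at $f\neq0$, so its constant term $R_0(x)\neq0$ is a multiple of $f$ in $K[[x]]$. Hence $\ord f\leq\ord R_0\leq\deg R_0\leq d_x(d+d')$.
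\end{proof}

The second lemma lets us replace the order $\prec$ by an integer weight. For $\iota\in\N^r$, put
$$\pi_h=\prod_{h<j<r}(1+\iota_j)\quad(0\leq h<r),\qquad \ell_\iota(n)=\pi_0|n|+\pi_1n_1+\cdots+\pi_{r-1}n_{r-1}.$$

\begin{lemma}\label{lem:weight}
If $n\succ0$ and $n+\iota\in\N^r$, then $\ell_\iota(n)\geq1$.
\end{lemma}

\begin{proof}
Put $n_0=|n|$, and let $n_h\geq1$ be the first nonzero entry of $(n_0,\ldots,n_{r-1})$. Since $\pi_j\iota_j=\pi_{j-1}-\pi_j$, we get $\ell_\iota(n)\geq\pi_h-\sum_{h<j<r}\pi_j\iota_j=\pi_{r-1}=1$.
\end{proof}

\section{Recovering a vanishing polynomial as a determinant}\label{sec:rec}

In this section the characteristic of $K$ is arbitrary. Fix a set $\mathcal E$ of pairs $(i,j)\in\N^r\times\N$ with $|i|\leq d_x$ and $j\leq d_y$, and put
$$N=2d_xd_y,\qquad D=\frac12d_y(d_y+1)\binom{d_x+r}{r}.$$
Thus $\sum_{(i,j)\in\mathcal E}j\leq D$. Let $C=(C_n)$ be indeterminates indexed by the $n\in\N^r$ with $|n|\leq N$, and let $Y=\sum C_nx^n$.

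\begin{defi}
The \textbf{truncated Wilczynski matrix} $W$ has entries
$$W_{n,(i,j)}=[x^n]\,x^iY^j\in\Z[C],\qquad n\in\N^r,\ |n|\leq N,\quad (i,j)\in\mathcal E.$$
Let $\Lambda$ be the finite set of pairs $\lambda=(I,J)$, where $I$ is a set of rows, possibly empty, and $J$ is a set of $|I|+1$ columns. Bordering the submatrix $W_{I,J}$ with a row of monomials, we define
$$P^{(\lambda)}=\det\begin{pmatrix}(x^iy^j)_{(i,j)\in J}\\ W_{I,J}\end{pmatrix}=\sum_{(i,j)\in\mathcal E}a^{(\lambda)}_{i,j}(C)\,x^iy^j .$$
\end{defi}

\begin{theo}\label{theo:rec}
Each $a^{(\lambda)}_{i,j}\in\Z[C]$ is zero or homogeneous of degree at most $D-j$. Let $y_0=\sum c_nx^n\in K[[x]]$ be a root of a nonzero polynomial with support in $\mathcal E$. Then, for some $\lambda\in\Lambda$, the polynomial $H=\sum a^{(\lambda)}_{i,j}(c)\,x^iy^j$ is nonzero and vanishes at $y_0$.
\end{theo}

\begin{proof}
The column $(i,j)$ of $W$ consists of forms of degree $j$. If $(i,j)\in J$, then $a^{(\lambda)}_{i,j}$ is, up to sign, a minor on the columns $J\setminus\{(i,j)\}$. Otherwise it is zero. This proves the first assertion.

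The specialized matrix $W(c)$ has entries $[x^n]\,x^iy_0^j$. By hypothesis its columns are dependent, so its rank $\rho$ is less than $|\mathcal E|$. Choose a nonzero minor of order $\rho$ (the empty minor $1$ if $\rho=0$). Let $I$ consist of its rows, and $J$ of its columns and one more. This minor is, up to sign, a coefficient of $H$, so $H\neq0$. For $|n|\leq N$, linearity in the first row gives
$$[x^n]\,H(x,y_0)=\det\begin{pmatrix}W(c)_{n,J}\\ W(c)_{I,J}\end{pmatrix}=0,$$
because any $\rho+1$ rows of $W(c)$ are dependent. By Lemma \ref{lem:order}, $H(x,y_0)=0$.
\end{proof}

\begin{remark}
Theorem 3.5 of \cite{HM19} follows on taking $\mathcal E=\mathcal F\cup\mathcal G$ and setting $C_0=0$. Its degree bounds are $D-1$ for $j\geq1$, and $D-1+|i|$ for $j=0$, where $|i|\geq1$. Both are at least $D-j$. Its hypothesis $c_{(0,\ldots,0,1)}\neq0$ is not needed.
\end{remark}

\section{The Flajolet--Soria formula with negative exponents.}\label{sec:FS}

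In the rest of the paper, $K$ has characteristic zero. Let
$$Q=\sum a_{i,j}x^iy^j\in K[x^{\pm1}][y],\qquad w(Q)\succ0 .$$
In \cite{HM19}, the equation $y=Q(x,y)$ is called \textbf{strongly reduced Henselian} when moreover $Q(x,0)\neq0$. For $n\in\Z^r$, let $\mathcal M_n$ be the set of families $M$, indexed by the support of $Q$, with $\|M\|=|M|-1$ and $G(M)=n$. Let $\mu_n$ be the supremum of $|M|$ on $\mathcal M_n$, with $\mu_n=0$ if this set is empty.

\begin{theo}\label{theo:FS}
Let $\iota\in\N^r$ be such that $x^\iota Q\in K[x,y]$. Then $|M|\leq\ell_\iota(n)$ for all $M\in\mathcal M_n$. The equation $y=Q(x,y)$ has exactly one solution $t\in\mathcal H$ with $w(t)\succ0$, and for every integer $\mu\geq\mu_n$,
\begin{equation}\label{eq:FS}
[x^n]\,t=\sum_{q=1}^{\mu}\frac1q\,[x^ny^{q-1}]\,Q^q=\sum_{M\in\mathcal M_n}\frac{(|M|-1)!}{M!}\,a^M .
\end{equation}
\end{theo}

\begin{proof}
Let $\Gamma\subset\Z^r$ be the monoid generated by the exponents of $x$ in $Q$. By Lemma \ref{lem:weight}, each generator has weight $\ell_\iota\geq1$. Hence $|M|\leq\ell_\iota(G(M))$, which is the first assertion, and $\Gamma$ has finitely many elements below any given weight. Dickson's lemma says that an infinite sequence in $\N^h$ has a term which dominates an earlier one in every coordinate. Since the generators are $\succ0$, it shows that $\Gamma$ is well-ordered for $\prec$.

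The series $\sum_{n\in\Gamma}f_nx^n$ with $f_n\in K[y,y^{-1}]$ thus form a ring, complete for the filtration by weight. Those free of $y$ form a subring of $\mathcal H$. Let $\mathfrak m$ be the ideal defined by $f_0=0$. The series $-\log(1-f)=\sum_{q\geq1}f^q/q$ converges for $f\in\mathfrak m$, and $\log$ turns products into sums.

Omitting $x$ from the notation, write $Q(y)-Q(y')=(y-y')E(y,y')$. Here $E$ is a polynomial in $y,y'$, whose exponents in $x$ are among those of $Q$. The iterates $t_0=0$, $t_{h+1}=Q(t_h)$ therefore satisfy $t_{h+1}-t_h\in\mathfrak m^{h+1}$. They converge to a solution $t\in\mathfrak m$, which is free of $y$. Taking $y'=t$ gives
\begin{equation}\label{eq:factor}
y-Q(y)=(y-t)\bigl(1-E(y,t)\bigr).
\end{equation}
If $u\in\mathcal H$ and $w(u)\succ0$, then $w(E(u,t))\succ0$, so the second factor does not vanish at $u$. This proves uniqueness.

Now divide \eqref{eq:factor} by $y$ and take logarithms:
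$$\sum_{q\geq1}\frac{Q^q}{q\,y^q}=\sum_{q\geq1}\frac{t^q}{q\,y^q}+\sum_{q\geq1}\frac{E(y,t)^q}{q}.$$
The last sum has no negative power of $y$. Comparing coefficients of $y^{-1}$ gives $t=\sum_{q\geq1}\frac1q[y^{q-1}]Q^q$. Finally, $[x^ny^{q-1}]Q^q$ is the sum of $\frac{q!}{M!}a^M$ over the $M\in\mathcal M_n$ with $|M|=q$, by the multinomial theorem. In particular it is zero for $q>\mu_n$.
\end{proof}

\begin{remark}\label{rem:integer}
For the least possible $\iota$, the form $\ell_\iota(n)$ is exactly the bound $\sum\lambda_kn_k$ of \cite[Theorem 4.5]{HM19}. Moreover, $\theta=(|M|-1)!/M!$ is an integer whenever $\|M\|=|M|-1$. Indeed, each $M_{i,j}\theta$ is zero or a multinomial coefficient, and $\theta=\sum(1-j)M_{i,j}\theta$. This reproves \cite[Lemma 2.6]{HM19}.
\end{remark}

\section{Closed forms for the coefficients of a simple root.}

Let $y_0=\sum c_nx^n\in K[[x]]$ be a simple root of
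$$P=\sum_{|i|\leq d_x,\ j\leq d_y}a_{i,j}x^iy^j\in K[x,y].$$
We expand $P$ at this root:
$$P(x,y_0+y)=\sum_{j\geq1}b_jy^j,\qquad b_j\in K[[x]].$$
Let $\omega_0x^e$ be the initial term of $b_1=\partial_yP(x,y_0)\neq0$, so that $e=w(b_1)$. Lemma \ref{lem:order} gives
\begin{equation}\label{eq:e}
|e|\leq d_x(2d_y-1).
\end{equation}

\begin{notation}
For $k\in\N^r$, put
$$z_k=\sum_{n\preceq k}c_nx^n,\qquad P_k(x,y)=P(x,z_k+x^{k^+}y),\qquad v_k=w(P_k).$$
As in \cite{HM19}, where $v_k$ is written $\underline i_{\underline k}$, let $k_0$ be the least $k$ such that $v_{k^+}-k^{++}=v_k-k^+$.
\end{notation}

\begin{theo}\label{theo:tail}
The index $k_0$ exists, and $k_0\preceq e$. Let $k\succ k_0$ and $s=k^+$. Then $v_k=e+s$, and
$$Q:=y-\frac{P(x,z_s+x^sy)}{\omega_0x^{e+s}}\in K[x^{\pm1}][y],\qquad t:=\frac{y_0-z_s}{x^s}$$
satisfy $w(Q)\succ0$, $w(t)\succ0$ and $t=Q(x,t)$. In particular, either $z_s$ is a root of $P$, or the equation $y=Q(x,y)$ is strongly reduced Henselian.
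\end{theo}

\begin{proof}
First let $k$ be arbitrary, and define $s$ and $t$ as in the statement. Then $w(t)\succ0$ and $z_s+x^sy=y_0+x^s(y-t)$, so
\begin{equation}\label{eq:taylor}
x^{-s}P_k(x,y+c_s)=x^{-s}P(x,z_s+x^sy)=\sum_{j\geq1}b_jx^{(j-1)s}(y-t)^j .
\end{equation}
Translating $y$ by an element of valuation $\succeq0$ cannot lower $w$ on $\mathcal H[y]$. Neither can the inverse translation, so $w$ is preserved. Therefore
$$v_k-s=\min\{e,\varphi(s)\},\qquad\text{where }\ \varphi(s):=\min_{j\geq2}\bigl(w(b_j)+(j-1)s\bigr).$$
The function $\varphi$ is strictly increasing or identically $\infty$. So $\min\{e,\varphi\}$ takes the same value at $s$ and at $s^+$ if and only if $\varphi(s)\succeq e$. As $\varphi(s)\succeq s$, this holds for $k=e$. Thus $k_0$ exists and $k_0\preceq e$.

For $k\succ k_0$ we get $\varphi(s)\succ e$. The right-hand side of \eqref{eq:taylor} is then $\omega_0x^ey$ plus terms of valuation $\succ e$. This says that $v_k=e+s$ and $w(Q)\succ0$. Setting $y=t$ in \eqref{eq:taylor} gives $t=Q(x,t)$. Finally, $Q(x,0)=0$ exactly when $P(x,z_s)=0$.
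\end{proof}

\begin{remark}
This is \cite[Theorem 5.5]{HM19}. There, $\omega_0$ is introduced as $[x^{v_k}]\,\partial_yP_k(x,c_s)$ for $k=k_0$, which is the same number. Indeed, for $k=k_0$ we still have $v_k=e+s$ and $\partial_yP_k(x,c_s+t)=x^sb_1$, and dropping $t$ only changes terms of valuation $\succ v_k$.
\end{remark}

Fix $k\succ k_0$ and $s=k^+$. By \eqref{eq:e}, any $k$ with $|k|>d_x(2d_y-1)$ will do; \cite[Corollary 5.7]{HM19} assumes $|k|>2d_xd_y$. Below, the family $S$ is indexed like the coefficients $a_{i,j}$ of $P$, and the families $T$ and $L$ like the coefficients $c_i$ of $z_s$. For a tuple $\alpha=(i,j,m,L)$ with $|i|\leq d_x$, $0\leq m\leq j\leq d_y$ and $|L|=j-m$, put
$$\gamma_\alpha=\frac{j!}{m!\,L!},\qquad l_\alpha=i+G(L)+(m-1)s-e .$$

\begin{coro}\label{coro:closed}
Let $p\in\N^r$ with $p\succ s$, let $n=p-s$, and let $\mu_n$ be attached to the polynomial $Q$ of Theorem \ref{theo:tail}. For $q\geq1$, let $\mathcal I_q$ be the set of pairs $(S,T)$ such that
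$$|S|=q,\qquad |T|=\|S\|-q+1,\qquad G(S)+G(T)=p+qe .$$
\begin{enumerate}
\item[(i)] One has
$$c_p=\sum_{q=1}^{\mu_n}\frac1q\left(\frac{-1}{\omega_0}\right)^q\sum_{(S,T)\in\mathcal I_q}\varepsilon_{S,T}\,a^Sc^T,\qquad \varepsilon_{S,T}=\sum_\nu q!\prod_\alpha\frac{\gamma_\alpha^{\nu_\alpha}}{\nu_\alpha!}.$$
Here $\nu$ runs over the families of natural numbers, indexed by the $\alpha$ with $l_\alpha\succ0$, such that
\begin{equation}\label{eq:ST}
\sum_{m,L}\nu_{(i,j,m,L)}=S_{i,j}\ \text{ for all }i,j,\qquad \sum_\alpha\nu_\alpha L=T .
\end{equation}
\item[(ii)] For every integer $\mu\geq\mu_n$, in particular for $\mu\geq\max\{0,\ell_{e+s}(n)\}$,
$$c_p=\sum_{q=1}^{\mu}\binom{\mu}{q}\left(\frac{-1}{\omega_0}\right)^q\sum_{(S,T)\in\mathcal I_q}\frac{\|S\|!}{S!\,T!}\,a^Sc^T .$$
\end{enumerate}
\end{coro}

\begin{proof}
By Theorems \ref{theo:tail} and \ref{theo:FS}, with $\iota=e+s$, we have for all $\mu\geq\mu_n$
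\begin{equation}\label{eq:cp}
c_p=[x^n]\,t=\sum_{q=1}^{\mu}\frac1q\,[x^ny^{q-1}]\,Q^q .
\end{equation}

(i) Expanding the powers of $z_s+x^sy$ gives $Q=y-\omega_0^{-1}\sum_\alpha\gamma_\alpha a_{i,j}c^Lx^{l_\alpha}y^m$. Since $w(Q)\succ0$, the terms whose exponent in $x$ is $\preceq0$ cancel, and
$$Q=\frac{-1}{\omega_0}\sum_{l_\alpha\succ0}\gamma_\alpha\,a_{i,j}\,c^L\,x^{l_\alpha}y^m .$$
Raise this sum to the power $q$ without first collecting like terms. A family $\nu$ with $\sum\nu_\alpha=q$ defines $S$ and $T$ by \eqref{eq:ST}, with $|S|=q$. It contributes $(-\omega_0)^{-q}\,q!\prod_\alpha(\gamma_\alpha^{\nu_\alpha}/\nu_\alpha!)\,a^Sc^T$ times a monomial whose exponents in $y$ and $x$ are
$$\sum\nu_\alpha m=\|S\|-|T|,\qquad \sum\nu_\alpha l_\alpha=G(S)+G(T)+(\|S\|-|T|-q)s-qe .$$
These equal $q-1$ and $p-s$ exactly when $(S,T)\in\mathcal I_q$. So \eqref{eq:cp} gives (i).

(ii) We use the polynomial identity
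$$\sum_{q=1}^{\mu}\frac{(1-X)^q-1}{q}=\sum_{q=1}^{\mu}\binom\mu q\frac{(-X)^q}{q},$$
whose two sides vanish at $0$ and have derivative $((1-X)^\mu-1)/X$. Substitute $X=1-Q/y$ and extract the coefficient of $x^ny^{-1}$. By \eqref{eq:cp}, the left-hand side gives $c_p$. On the right, replacing $y$ by $x^{-s}y$ multiplies the coefficient of $y^{-1}$ by $x^s$. Hence
\begin{align*}
\omega_0^q\,[x^ny^{-1}]\,X^q&=[x^{p+qe}y^{q-1}]\,P(x,z_s+y)^q\\
&=[x^{p+qe}y^{q-1}]\sum_{|S|=q}\frac{q!}{S!}\,a^Sx^{G(S)}(z_s+y)^{\|S\|}\\
&=\sum_{(S,T)\in\mathcal I_q}\frac{q!}{S!}\,\frac{\|S\|!}{(q-1)!\,T!}\,a^Sc^T ,
\end{align*}
and (ii) follows.
\end{proof}

\begin{remark}\label{rem:compare}
Formula (i) is that of \cite[Corollary 5.7]{HM19}. There $c_0=0$, the number $\varepsilon_{S,T}$ is called $e_{\underline T_{\underline S}}$, and $\nu_\alpha$ is called $n^{\underline l,m}_{\underline i,j,\underline L}$, with $\underline l=l_\alpha$. The vector $p+qe$ appears as $n+qv_k-(q-1)s$. The upper limits imposed there on $\underline l$ and $m$ hold automatically.

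The numbers $\varepsilon_{S,T}/q$ and $\|S\|!/(S!\,T!)$ are integers, by the argument of Remark \ref{rem:integer}. For the first, apply it to $\nu$, since $\sum\nu_\alpha m=\sum\nu_\alpha-1$. For the second, apply it to the joint family $(S,T)$, since $\|S\|=|S|+|T|-1$.
\end{remark}

The proof of the main results is now complete. We end with an example and an application.

\begin{ex}
Take $P=ay^2+(-ac^2+by+dy^2)x_2^2+x_1^2x_2^2R(y)$, with $ac\neq0$ and $\deg R\leq2$, and its root $y_0=cx_2+\cdots$. Then $e=(0,1)$, $\omega_0=2ac$ and $k_0=(0,0)$. We may take $s=(1,0)$, for which $z_s=cx_2$ and $\ell_{e+s}(n)=3n_1+2n_2$. For $p=(0,3)$, formula (ii) with $\mu=3$ reads
\begin{align*}
c_{(0,3)}&=-3\,\frac{dc^2}{\omega_0}+3\,\frac{dc^2\omega_0+b^2c}{\omega_0^2}-\frac{dc^2\omega_0^2+2b^2c\,\omega_0+ab^2c^2}{\omega_0^3}\\
&=-\frac{dc}{2a}+\frac{b^2}{8a^2c}.
\end{align*}
This agrees with \cite[Example 5.10]{HM19}.
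\end{ex}

As in \cite{HM19}, the two halves combine to give the later coefficients as rational functions of the first ones.

\begin{coro}\label{coro:ratio}
Let $d_x,d_y\geq1$, let $N$, $D$, $C$ be as in Section \ref{sec:rec}, and put $B=2(2N)^{r-1}$. There are finitely many families $(\Omega,(\Psi_p)_{|p|>N})$ in $\Z[C]$, with $\deg\Omega\leq D-1$ and $\deg\Psi_p\leq B|p|(D-1)+1$, having the following property. If $y_0\in K[[x]]$ is a root of a nonzero polynomial of degrees at most $d_x,d_y$, then for one of these families $\Omega(c)\neq0$ and
$$c_p=\frac{\Psi_p(c)}{\Omega(c)^{B|p|}}\qquad\text{whenever }|p|>N .$$
\end{coro}

\begin{proof}
By Theorem \ref{theo:rec}, $y_0$ is a simple root of the specialization of $P=\partial_y^hP^{(\lambda)}$, for some $\lambda$ and some $h<d_y$. The coefficient $a_{i,j}\in\Z[C]$ of $P$ has degree at most $D-j$. By \eqref{eq:e}, $|e|<N$, so we may take $s=(N,0,\ldots,0)$. Put $\Omega=[x^e]\,\partial_yP(x,Y)$. It has degree at most $D-1$, and $\Omega(c)=\omega_0$.

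For $\iota=e+s$ we have $\ell_\iota(p-s)\leq2\pi_0|p|\leq B|p|$. So Corollary \ref{coro:closed}(ii) applies with $\mu=B|p|$, and clearing the denominator $\Omega^\mu$ defines $\Psi_p$. It lies in $\Z[C]$ by Remark \ref{rem:compare}. Its degree is as stated, because $a^SC^T$ has degree at most $qD-\|S\|+|T|=q(D-1)+1$. The family depends only on $(\lambda,h,e)$, which ranges over a finite set.
\end{proof}

\begin{remark}
In \cite[Corollary 5.11]{HM19}, the exponent and the degree bound involve $|p-s|$ in place of $|p|$. Some change is needed when $|p-s|=0$. For $y_0=(ax_1+x_2)/(1-ux_1)$, that statement would make $c_{(3,0)}=au^2$ one of finitely many affine functions of $a,u,au,u^2$, which is impossible. For $K=\mathbb Q$, the form above still yields Safonov's multivariate Eisenstein theorem \cite[Theorem 5]{Saf00}, since the exponent and $\deg\Psi_p$ grow at most linearly with $|p|$.
\end{remark}

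\end{document}
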